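# The Lie–Rinehart algebra of a Poisson algebra as a subquotient of a semidirect product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huebschmann proved that the Kähler differentials of a Poisson algebra $A$ over any commutative ring form a Lie–Rinehart algebra, naturally in $A$. We give a short proof. Inside the semidirect product $\operatorname{Der}(A)\ltimes(A\otimes A)$, the graph of the map $a\otimes u\mapsto a\{u,-\}$ is a subalgebra, and the Leibniz relations form an ideal of this subalgebra. The quotient is the module of Kähler differentials. The subalgebra and ideal properties each follow from a one-line identity, and no double bracket is ever expanded.

## 1. The theorem

Let $R$ be a commutative ring and $A$ a commutative unital $R$-algebra. Tensor products and derivations are over $R$, and $A$ acts on $A\otimes A$ through the first factor. The module of Kähler differentials is given by its usual presentation:

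$$
D_A=(A\otimes A)/K,\qquad K=\text{the $A$-span of all } r(u,v)=1\otimes uv-u\otimes v-v\otimes u .
$$

The class of $a\otimes u$ is written $a\,du$.

An *$(R,A)$-Lie algebra*, or *Lie–Rinehart algebra*, is an $A$-module $E$ with an $R$-Lie bracket and an $A$-linear Lie homomorphism $E\to\operatorname{Der}(A)$, $\alpha\mapsto\alpha^\sharp$, called the anchor. These must satisfy the Leibniz rule

$$
[\alpha,c\beta]=c[\alpha,\beta]+\alpha^\sharp(c)\,\beta\qquad(c\in A).
$$

Now let $A$ be a Poisson algebra and put $X_u=\{u,-\}$. The Poisson axioms give

$$
X_u\in\operatorname{Der}(A),\qquad [X_u,X_v]=X_{\{u,v\}},\qquad X_{uv}=uX_v+vX_u .
$$

**Theorem** (Huebschmann [H, Theorem 3.8 and Addendum 3.8.4]). *The formulas*

$$
[a\,du,\;b\,dv]=a\{u,b\}\,dv+b\{a,v\}\,du+ab\,d\{u,v\},\qquad (a\,du)^\sharp=aX_u \tag{1}
$$

*are well defined and make $D_A$ an $(R,A)$-Lie algebra. In particular, $\sharp\colon D_A\to\operatorname{Der}(A)$ is a morphism of $(R,A)$-Lie algebras. Every Poisson morphism $A\to A'$ induces a morphism of Lie–Rinehart algebras $(A,D_A)\to(A',D_{A'})$.*

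There are no assumptions on characteristic, flatness, finiteness or smoothness.

## 2. Known proofs, and what is new

For Poisson manifolds the bracket goes back to Gelfand–Dorfman, Magri–Morosi and Koszul, among others; see [H, §3.12] for the history. I know five routes to the theorem.

1. **Direct verification** [H]. Separate calculations show that the bracket is well defined, that it satisfies the Jacobi identity, and that the anchor preserves it. The Jacobi calculation is not printed. Expanded on $a\,du$, $b\,dv$, $c\,dw$, it has 36 terms.

2. **Cartan calculus.** One constructs Lie derivatives and defines the bracket by Koszul's formula, (6) below. One then derives the Leibniz rule, the anchor property and the Jacobi identity. The last two are usually proved by showing that their defects are $A$-multilinear and vanish on exact forms. See [CFM] for manifolds. Lerman and Louis [LL, Theorem 5.1] recently adapted the manifold argument to $C^\infty$-rings.

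3. **Descent from $A\otimes A$.** Rovi [Ro, Lemma 3.4 and Theorem 1.1] treats first jets of Jacobi algebras over a field. She defines a bracket on $A\otimes A$ by the analogue of (1) and passes to a quotient. The Jacobi identity on $A\otimes A$ rests on an omitted computation, and the anchor property and the descent are checked by further expansions.

4. **The diagonal.** If an ideal $I$ of a Poisson algebra is closed under the bracket, then $I/I^2$ is a Lie–Rinehart algebra; see [W] for the geometry and [St] for the algebra. It is folklore that this applies to the diagonal ideal of $A\otimes\bar A$, where $\bar A$ has the opposite bracket. One must first prove that the tensor product is Poisson, which requires cancelling twelve mixed terms in the Jacobi identity. One then shows that $I$ is closed under the bracket, passes to $I/I^2$, identifies it with $D_A$, and recovers (1).

5. **Dirac structures** ([Co]; see [U] for algebras). The graph of $\sharp$ is closed under the Courant bracket. The Courant bracket is not itself a Lie bracket, and its properties must first be derived from Cartan calculus.

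**What is new** is the proof in §3, which exhibits $D_A$ directly as a subquotient of an ordinary semidirect product of Lie algebras. The Jacobi identity is inherited, and the anchor preserves brackets because it is the projection of the semidirect product.

Each route above has to establish a Jacobi-type identity for a newly defined bracket, by expansion, by a multilinearity argument or by Cartan calculus. That step disappears here. The proof also needs neither Cartan calculus nor the isomorphism $D_A\cong I/I^2$. What remains is to check the two identities (3) and (4).

The ingredients have precedents. Passing through $A\otimes A$ is as in [Ro]. The ambient Lie algebra is the algebraic form of the trivial Lie algebroid $TM\oplus(M\times\mathfrak g)$; see [Ma]. Obtaining a Lie bracket from a graph in a semidirect product is a standard device for post-Lie algebras [BDV, Proposition 2.13 and what follows], and action algebroids are examples of these [ML]. I have not seen the ingredients combined to prove this theorem.

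## 3. The proof

We use two elementary constructions [Bo, §1, nos. 8–9]. We recall why they work, to show that they hide no computation.

* *Extension of scalars.* If $\mathfrak g$ is a Lie algebra, so is $A\otimes\mathfrak g$, with $[a\otimes u,b\otimes v]=ab\otimes[u,v]$. Its Jacobi identity is that of $\mathfrak g$, tensored with $abc$.
* *Semidirect product.* If a Lie algebra $\mathfrak d$ acts by derivations on a Lie algebra $\mathfrak n$, then $\mathfrak d\ltimes\mathfrak n$ is a Lie algebra. With 0, 1, 2 or 3 arguments in $\mathfrak d$ and the rest in $\mathfrak n$, its Jacobi identity says respectively that $\mathfrak n$ is Lie, that $\mathfrak d$ acts by derivations, that the action is a representation, and that $\mathfrak d$ is Lie.

**Proof of the theorem.** Take $\mathfrak g=(A,\{\cdot,\cdot\})$. The Lie algebra $\operatorname{Der}(A)$ acts by derivations on $A\otimes\mathfrak g$ through the first factor. We therefore have the Lie algebra

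$$
G=\operatorname{Der}(A)\ltimes(A\otimes\mathfrak g),
$$

whose bracket is

$$
\big[(X,a\otimes u),(Y,b\otimes v)\big]=\big([X,Y],\;X(b)\otimes v-Y(a)\otimes u+ab\otimes\{u,v\}\big). \tag{2}
$$

It is an $A$-module componentwise. We regard $A\otimes A$, and hence $K$, as lying in its second summand.

Let $L\subset G$ be the $A$-span of the elements $h_u=(X_u,1\otimes u)$. Thus $L$ is the graph of the $A$-linear map

$$
\rho\colon A\otimes A\to\operatorname{Der}(A),\qquad \rho(a\otimes u)=aX_u .
$$

*Step 1: $L$ is a subalgebra of $G$.* Indeed,

$$
[a h_u,\;b h_v]=a\{u,b\}\,h_v+b\{a,v\}\,h_u+ab\,h_{\{u,v\}}. \tag{3}
$$

In the second component this is (2). In the first it is the commutator rule $[aX,bY]=aX(b)Y-bY(a)X+ab[X,Y]$, together with $[X_u,X_v]=X_{\{u,v\}}$.

*Step 2: $K$ is an ideal of $L$.* The identity $X_{uv}=uX_v+vX_u$ says that $\rho(K)=0$, so $K\subset L$. For a derivation $X$, put $\delta_X=X\otimes1+1\otimes X$. The product rule gives

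$$
\delta_X\big(b\,r(u,v)\big)=X(b)\,r(u,v)+b\,r(Xu,v)+b\,r(u,Xv), \tag{4}
$$

so $\delta_XK\subset K$. On the other hand, (2) with $Y=0$ reads

$$
[a h_w,\xi]=a\,\delta_{X_w}(\xi)\qquad(\xi\in A\otimes A). \tag{5}
$$

Hence $[L,K]\subset K$.

*Step 3: pass to the quotient.* Since $L$ is a graph, the second projection identifies the Lie algebra $L/K$ with the $A$-module $(A\otimes A)/K=D_A$. It sends $ah_u$ to $a\,du$, so (3) becomes the bracket in (1).

The first projection $L\to\operatorname{Der}(A)$ is an $A$-linear Lie homomorphism that kills $K$. It induces the anchor in (1). The Leibniz rule is read off from (1) by replacing $b$ with $cb$ and using $\{u,cb\}=c\{u,b\}+\{u,c\}b$.

Finally, a Poisson morphism $\phi$ induces the map $a\,du\mapsto\phi(a)\,d\phi(u)$ on differentials, and this map respects both formulas in (1). ∎

**Conventions.** The proof is the same whether Lie brackets are required to be alternating or only antisymmetric. If $A$ has no unit, apply the theorem to $R\oplus A$ with $\{1,-\}=0$. This algebra has the same module of differentials, and the derivations $aX_u$ preserve $A$.

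## 4. Complements

The proof of the theorem is complete. This section shows that the same construction also gives the companion results of [H].

### 4.1. The Poisson form and Koszul's formula

These are Lemma 3.5 and Addendum 3.8.3 of [H]. Using $\operatorname{Der}(A)=\operatorname{Hom}_A(D_A,A)$, put $\pi(\alpha,\beta)=\langle\alpha^\sharp,\beta\rangle$. This form is $A$-bilinear and satisfies $\pi(a\,du,b\,dv)=ab\{u,v\}$. So it is Huebschmann's Poisson 2-form, and our anchor is its adjoint $\pi^\sharp$.

By (4), $\delta_X$ induces an operator on $D_A$. This is the Lie derivative $\lambda_X(b\,dv)=X(b)\,dv+b\,d(Xv)$. We have

$$
[\alpha,\beta]=\lambda_{\alpha^\sharp}\beta-\lambda_{\beta^\sharp}\alpha-d\big(\pi(\alpha,\beta)\big). \tag{6}
$$

To see this, take $\alpha=a\,du$, $\beta=b\,dv$ and $c=\{u,v\}$. The right side is

$$
a\{u,b\}\,dv+b\{a,v\}\,du+b\,d(ac)+a\,d(bc)-d(abc),
$$

and the last three terms add up to $ab\,dc$.

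### 4.2. Other modules of differentials

The proof in §3 used only two properties of $K$ to construct the bracket and anchor. It therefore proves the following.

**Proposition.** *Let $N\subset A\otimes A$ be an $A$-submodule such that $\rho(N)=0$ and $\delta_{X_w}N\subset N$ for all $w\in A$. Then $(A\otimes A)/N\cong L/N$ is an $(R,A)$-Lie algebra, with bracket (3) and anchor induced by $\rho$.*

For example, let $E$ be a quotient module of $D_A$ to which the contractions $\langle X_w,-\rangle$ and the Lie derivatives $\lambda_{X_w}$ descend. Let $p\colon A\otimes A\to E$ be the projection. Then

$$
\rho(\xi)(w)=-\langle X_w,p(\xi)\rangle,\qquad p\circ\delta_{X_w}=\lambda_{X_w}\circ p .
$$

So $N=\ker p$ satisfies both conditions, and (1) makes $E$ an $(R,A)$-Lie algebra.

This covers the smooth 1-forms on a Poisson manifold [H, Proposition 3.12.4]. It also covers the $C^\infty$-Kähler differentials of a Poisson $C^\infty$-ring [LL, Theorem 5.1]. That module is generated by exact forms, and it admits contractions and Lie derivatives along all $C^\infty$-derivations, in particular along the $X_w$ [LL, §2].

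### 4.3. The Poisson class and prequantization

These are Lemma 3.9, the extension (4.1) and Theorem 4.3 of [H]. Consider the $A$-linear map

$$
j\colon A\otimes A\to A\oplus D_A,\qquad j(a\otimes u)=(au,\;a\,du).
$$

It is onto, because its second component is onto and $j(a\otimes 1)=(a,0)$. Its kernel lies in $K$, so it is killed by $\rho$. The kernel is stable under each $\delta_X$, because $j\circ\delta_X=(X\oplus\lambda_X)\circ j$.

By the Proposition, $A\oplus D_A$ is an $(R,A)$-Lie algebra. Its bracket is

$$
[(f,\alpha),(g,\beta)]=\big(\alpha^\sharp(g)-\beta^\sharp(f)-\pi(\alpha,\beta),\;[\alpha,\beta]\big). \tag{7}
$$

It suffices to check this on $j(a\otimes u)$ and $j(b\otimes v)$. There it follows from (3) and the equality

$$
a\{u,b\}v+b\{a,v\}u+ab\{u,v\}=a\{u,bv\}-b\{v,au\}-ab\{u,v\}.
$$

The first component of the Jacobi identity for $(0,\alpha)$, $(0,\beta)$, $(0,\gamma)$ now reads

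$$
\sum_{\text{cyclic}}\Big(\alpha^\sharp\big(\pi(\beta,\gamma)\big)-\pi([\alpha,\beta],\gamma)\Big)=0 .
$$

Thus $\pi$ is a 2-cocycle. Its cohomology class is the Poisson class. Moreover, by (3), the map $u\mapsto j(1\otimes u)=(u,du)$ is a Lie homomorphism.

Finally, let $M$ be an $A$-module with a $D_A$-connection $\nabla$ of curvature $-\pi$. This means that $\nabla\colon D_A\to\operatorname{End}_R(M)$ is $A$-linear and

$$
[\nabla_\alpha,f]=\alpha^\sharp(f),\qquad [\nabla_\alpha,\nabla_\beta]=\nabla_{[\alpha,\beta]}-\pi(\alpha,\beta).
$$

By (7), the map $(f,\alpha)\mapsto f+\nabla_\alpha$ is a Lie homomorphism. Hence

$$
u\longmapsto\hat u=u+\nabla_{du}
$$

is a representation of the Lie algebra $(A,\{\cdot,\cdot\})$ on $M$, in which constants act by multiplication.

This representation is faithful if $\sharp$ is injective and $M$ is a faithful $A$-module, for instance a projective module of rank one. Indeed, suppose $\hat u=0$. Then $\{u,f\}=[\hat u,f]$ acts as zero on $M$ for every $f$, so $X_u=0$ and $du=0$. Hence $u=\hat u$ acts as zero on $M$, and so $u=0$.
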